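# Existence and position of the tricritical point of a spin-orbit-coupled Bose-Einstein condensate in a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract** A spin-orbit-coupled Bose gas in a one-dimensional optical lattice has mixed, polarized and unpolarized phases, which were found numerically to meet at a tricritical point for one choice of the lattice wave vector. We study this point using the full Gross-Pitaevskii energy, with no Ansatz for the wave function. We prove that it exists whenever the spin-dependent interaction energy is positive and sufficiently small, for every lattice wave vector outside a discrete set of resonances. It never exists if that energy is negative or zero. We also determine its position with asymptotic exactness for nearly spin-independent interactions. The required lattice strength grows only as the squared logarithm of the ratio of the coupling constants. The formula contains one variational constant, for which we give explicit upper and lower bounds.

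**Keywords** Bose-Einstein condensation, spin-orbit coupling, optical lattice, tricritical point

## 1 Introduction

Bose-Einstein condensates with Raman-induced spin-orbit (SO) coupling [1] display striped, plane-wave and zero-momentum phases [2,3] (see the reviews [4,5]). An optical lattice [6] turns these into a mixed phase, a polarized Bloch-wave phase, and unpolarized phases with quasimomentum at the center or at the edge of the Brillouin zone [7,8]. By minimizing the energy numerically within a family of superpositions of Bloch waves, Martone [9] found a tricritical point joining the mixed, polarized and edge-quasimomentum phases, for a lattice wave vector equal to 0.75 times the Raman one. The analogous phases of tight-binding models have been studied by variational, field-theoretical and numerical methods [10–13]. These works do not establish for which lattices the tricritical point of the continuum problem occurs, whether it survives unrestricted minimization, or how it moves with the interaction strength.

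Here we answer these questions for weak spin-dependent interaction. Section 2 puts the single-particle Hamiltonian in real form. In Sec. 3 we state the results and derive an exact expression for the energy of any state relative to the best Bloch wave. Section 4 relates the deep lattice to a classical spin chain, with control of the errors. In Sec. 5 we prove that the tricritical point exists and locate it. We conclude in Sec. 6.

## 2 Real form of the single-particle Hamiltonian

At zero detuning, and with $\hbar=1$, the Hamiltonian is

$$h_{\rm SO}=\frac{(p_x-k_R\sigma_z)^2+p_\perp^2}{2m}+\frac{\Omega_R}{2}\sigma_x+V_L(x),\qquad V_L=sE_L\sin^2(k_Lx),\tag{1}$$

where $E_L=k_L^2/2m$, $k_R>0$ and $\Omega_R,s\ge0$. We define $\varphi\in[0,\pi/2]$ by

$$\cos\varphi=|\cos(\pi k_R/k_L)|,\qquad b=\sin\varphi,\quad c=\cos\varphi,\quad t=\tan\varphi .\tag{2}$$

In the derivations we set $2m=\pi/k_L=1$, so that the lattice minima lie at the integers.

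Write a spinor as $\Psi=p\,e_1+q\,e_2$, with $e_1=(i,-i)^T/\sqrt2$ and $e_2=-(1,1)^T/\sqrt2$, and introduce in this basis

$$\Gamma=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \tau_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\tau_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

Then $i\sigma_z=\Gamma$ and $\sigma_x=-\tau_1$, and the Hamiltonian is real:

$$h_{\rm SO}=-D^2-\nabla_\perp^2+V_L-\frac{\Omega_R}{2}\tau_1,\qquad D=\partial_x-k_R\Gamma .\tag{3}$$

On symmetric matrix fields we set $D\rho=\partial_x\rho-k_R[\Gamma,\rho]$. Rotations are denoted by $R(\alpha)=e^{\alpha\Gamma}$.

The density $n=\Psi^\dagger\Psi$, the transverse spin density $\mathbf s=\Psi^\dagger\boldsymbol\tau\Psi$ and the longitudinal spin density $s_z=\Psi^\dagger\sigma_z\Psi$ satisfy

$$\rho\equiv{\rm Re}\,\Psi\Psi^\dagger=\tfrac12(n+\mathbf s\cdot\boldsymbol\tau),\qquad s_z=-2\det({\rm Re}\,\Psi,{\rm Im}\,\Psi),\qquad s_z^2=n^2-|\mathbf s|^2 .\tag{4}$$

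## 3 Mean-field ground state of the interacting gas

As in Ref. [9], the Gross-Pitaevskii (GP) energy is

$$E[\Psi]=\int d\mathbf r\left[\Psi^\dagger h_{\rm SO}\Psi+\frac{g_{dd}}2n^2+\frac{g_{ss}}2s_z^2\right],\tag{5}$$

and we assume $g_{dd}>0$ and $g_{dd}+g_{ss}>0$. We allow every wave function of mean density $\bar n$ that is periodic along $x$, up to a phase, over any number of lattice cells. Let $e$ be the infimum of the energy per particle $E/N$. Let $e_B$ be its minimum over single Bloch waves, $\Psi(x+1)=e^{i\theta}\Psi(x)$.

The system is *mixed* if $e<e_B$; this includes any coexistence region at a first-order transition. It is *unpolarized* if a Bloch wave with $s_z\equiv0$ has energy $e$, and *polarized* otherwise. As in Ref. [9], a *tricritical point* is a point where the three phases meet, meaning that each of its neighborhoods in the $\Omega_R$-$s$ plane contains all three.

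Our first result holds for all parameters.

**(I)** *If $g_{ss}\le0$ there is no mixed phase, and hence no tricritical point.*

For the other two we assume that $2k_R/k_L$ is not an integer, so that $0<\varphi<\pi/2$. We fix an arbitrarily large constant $A$ and consider

$$\bar ng_{dd}\le AE_L,\qquad 0<g_{ss}\le Ag_{dd},\qquad \Omega_R\le AE_L .\tag{6}$$

**(II)** *A tricritical point exists whenever $\bar ng_{ss}/E_L$ is below a positive threshold depending only on $A$ and $k_R/k_L$. The unpolarized phase that reaches it has edge quasimomentum if $\cos(\pi k_R/k_L)<0$, and zero quasimomentum otherwise.*

**(III)** *As $g_{ss}/g_{dd}\to0$, uniformly in the density, every tricritical point $(\Omega_t,s_t)$ in the range (6) obeys*

$$2\sqrt{s_t}=\Lambda+\ln\Lambda+o(1),\qquad \Lambda=\ln\left(\frac{2\sqrt2\,\kappa}{\pi}\,\frac{\sin^2\varphi}{\cos\varphi}\,\frac{E_L}{\bar ng_{ss}}\right),\tag{7}$$

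$$\Omega_t=\sqrt{2\pi}\;\frac{2-\kappa}{\kappa}\,s_t^{1/4}\,\bar ng_{ss}\,[1+o(1)] .\tag{8}$$

*The constant $\kappa$, defined in Eq. (25), depends only on $\varphi$ and satisfies*

$$\sin^2\varphi\le\kappa\le\min\left\{\frac2{1+\cos\varphi},\;1+\left(\frac1{\sin\varphi}-1\right)^2\right\}.\tag{9}$$

From now on we absorb $\bar n$ into the couplings and set $\bar n=1$. Let $\Psi_0$ be a Bloch wave of energy $e_B$, with densities $n_0$ and $\mathbf s_0$. By Eq. (4), its GP equation is $L\Psi_0=0$, with the real periodic operator

$$L=-D^2+P,\qquad P=V_L-\mu+(g_{dd}+g_{ss})n_0-\frac{\Omega_R}2\tau_1-g_{ss}\,\mathbf s_0\cdot\boldsymbol\tau .\tag{10}$$

We first show that $L\ge0$. The argument extends the convexity of the kinetic energy in the density [14] by means of Uhlmann's parallel transport [15].

Take finitely many Bloch waves with arbitrary quasimomenta, and collect their real and imaginary parts as the columns of a matrix $Y$. Suppose that the periodic matrix $\rho=YY^T$ is positive definite, and let $Z$ be the symmetric solution of $Z\rho+\rho Z=D\rho$. Solve $DY_0=ZY_0$ column by column, with $Y_0(0)=\rho(0)^{1/2}$. Then $Y_0Y_0^T=\rho$, because both sides solve the same linear equation. Moreover,

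$$0\le|DY-ZY|^2=|DY|^2-|DY_0|^2 .$$

Since $Z$ is periodic, $Y_0(x+1)=Y_0(x)O$ with $O$ constant. The matrix $O$ is a rotation, because $\rho$ is periodic and $\det Y_0$ never vanishes. Thus $Y_0(1,i)^T$ is a *single* Bloch wave with the same $n$ and $\mathbf s$ as the incoherent mixture, and with no more kinetic energy.

Suppose now that $\langle L\rangle<0$ in some Bloch state. Admix this state to $\Psi_0$ with a small weight $\lambda$, and add $e_1,e_2$ with weights $\lambda^2$ to make $\rho$ positive definite, keeping the total weight equal to one. The construction gives a Bloch wave of energy at most $e_B+\lambda\langle L\rangle+O(\lambda^2)<e_B$, which is impossible. Hence $L\ge0$.

A nonnegative operator of this kind can be factorized [16]. Write the minimum of its quadratic form on $[x,x_1]$, at fixed $\Psi(x)$ and with $\Psi(x_1)=0$, as $-\Psi(x)^\dagger S_{x_1}(x)\Psi(x)$. The real symmetric matrix $S_{x_1}(x)$ increases with $x_1$. It is bounded above in terms of $\sup|P|$ and $k_R$, as one sees by extending $\Psi$ linearly to zero on $[x-1,x]$ and using $L\ge0$. Its limit $S$ for $x_1\to\infty$ is periodic and, like $S_{x_1}$, solves the Riccati equation $DS+S^2=P$. Therefore

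$$|D\Psi|^2+\Psi^\dagger P\Psi=|D\Psi-S\Psi|^2+\partial_x(\Psi^\dagger S\Psi).$$

The interaction is quadratic in $n$ and $\mathbf s$, so every admissible state satisfies exactly

$$E[\Psi]-E[\Psi_0]=\int d\mathbf r\left[|\nabla_\perp\Psi|^2+|D\Psi-S\Psi|^2+\frac{g_{dd}+g_{ss}}2\,\delta n^2-\frac{g_{ss}}2|\delta\mathbf s|^2\right],\tag{11}$$

where $\delta n=n-n_0$ and $\delta\mathbf s=\mathbf s-\mathbf s_0$. This proves (I).

The factorization also gives $D\Psi_0=S\Psi_0$. By Eq. (4), the $s_z$ of $\Psi_0$ is then a Wronskian of a real first-order system. Either it has no zeros, or $\Psi_0$ is real up to a constant phase and $\theta\in\{0,\pi\}$. Our definitions of the unmixed phases thus have their usual meaning.

For $g_{ss}>0$ the last term of Eq. (11) must be controlled. We shall do so on each line parallel to $x$, without using the normalization, so the transverse coordinates can be dropped.

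The following estimate will be used twice. Consider a block of cells starting at $x=0$, an $L^2$ norm $\|\cdot\|$ for a finite measure on it, and the integral $T$ of $|D\Psi-S\Psi|^2$ over it. We have $\Psi(x)=\Phi(x)\Psi(0)+O(\sqrt T)$, where $\Phi$ is the real propagator of $D\Psi=S\Psi$. For a real symmetric matrix $X$ write $\Phi X\Phi^T=(n_X+\mathbf s_X\cdot\boldsymbol\tau)/2$. Suppose that

$$|X|\le C\|n_X\|,\qquad\|\mathbf s_X\|^2\le C_0\|n_X\|^2\qquad\text{for all }X.\tag{12}$$

Then for each $C_1>\max(1,C_0)$ there is a $C_2$ such that all wave functions obey

$$\|\delta\mathbf s\|^2\le C_1\|\delta n\|^2+C_2T .\tag{13}$$

Indeed, if $T+\|\delta n\|^2$ exceeds a large constant, this follows from $|\delta\mathbf s|\le|\delta n|+2n_0$. Otherwise $\Psi(0)$ is bounded, by Eq. (12). Then $\delta\rho=\Phi\,\delta\rho(0)\Phi^T+O(\sqrt T)$, which gives $\|\delta\mathbf s\|\le\sqrt{C_0}\|\delta n\|+O(\sqrt T)$.

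Let us verify Eq. (12) on one cell when $g_{ss}=0$ and $\Omega_R>0$. It suffices to show that $X(x)=\Phi X\Phi^T$ cannot be traceless everywhere unless $X=0$. If it is traceless, the equation $DX=SX+XS$ gives ${\rm tr}\,SX=0$ and $DX=({\rm tr}\,S)X$. Differentiating the first relation, and using the Riccati equation and the Cayley-Hamilton theorem, we get ${\rm tr}\,PX=0$. Hence ${\rm tr}\,\tau_1X(x)=0$ for all $x$. But $X(x)$ is a positive multiple of $R(k_Rx)X(0)R(-k_Rx)$, so $X=0$.

For bounded parameters the functions $P$ and $S$ are bounded and equicontinuous. By compactness, Eqs. (12) and (13) hold uniformly when $g_{ss}$ is small, $s$ is bounded and $\Omega_R$ stays away from zero. Equation (11) then shows that *in any such range the mixed phase is absent for small enough $g_{ss}/g_{dd}$.*

## 4 Deep lattices. Reduction to a spin chain

Let $f>0$ be the periodic ground state of the spinless GP problem with coupling $g_{dd}$, normalized by $\int_0^1f^2dx=1$. Denote its energy by $e_0$ and its chemical potential by $\mu_0$. By uniqueness and symmetric rearrangement, $f$ is even and nonincreasing on $[0,1/2]$. We define

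$$J^{-1}=\int_0^1\frac{dx}{f^2},\quad I=\int_0^1f^4dx,\quad h=\frac{\Omega_R}{2J},\quad g=\frac{g_{ss}I}{J},\quad g_d=\frac{g_{dd}I}J .\tag{14}$$

Here $J$ is Leggett's superfluid stiffness [17]. Following Ref. [18] we put $\Psi=f\xi$, and we set $\nu=\xi^\dagger\xi$ and $\mathbf r=\xi^\dagger\boldsymbol\tau\xi$. An integration by parts shows that $(E/N-e_0)/J$ is the mean over cells of

$$\frac1J\int f^2|D\xi|^2dx-h\int r_1\,dm_1+\frac12\int\left[g_d(\nu-1)^2+g(\nu^2-|\mathbf r|^2)\right]dm_2 ,\tag{15}$$

where $dm_1=f^2dx$ and $dm_2=f^4dx/I$.

In the rest of this section $s\to\infty$, with estimates uniform in the range (6). A trial state localized in the wells shows that $e_0$, $e_B$ and $\mu_0$ are $O(\sqrt s)$. The resulting bound on the kinetic energy gives $f^2,n_0=O(s^{1/4})$.

For $x$ larger than a suitable multiple of $s^{-1/4}$ one has $f''\ge sx^2f$ throughout $[x,1/2]$. Comparison with a hyperbolic cosine gives $f(x')\le2f(x)e^{-\sqrt s\,x(x'-x)}$ there. Consequently $m_1$ and $m_2$ concentrate at the integers, and

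$$\int_0^{1/2}dx\int_x^{1/2}dx'\,\frac{f(x')}{f(x)}=O(s^{-1/2}\ln s).\tag{16}$$

Let $\chi$ be the function $f$ at $g_{dd}=0$. The Wronskian $\chi f'-f\chi'$ vanishes at $x=1/2$, and its derivative is $\chi f\,O(s^{1/4})$. By Eq. (16), $\ln(f/\chi)$ varies by $O(s^{-1/4}\ln s)$, so $f/\chi\to1$ uniformly. For $\chi$, the quantity $J$ is half the curvature of the lowest spinless band at its minimum. The standard deep-lattice formulas [19] therefore remain valid with interactions:

$$J\simeq\frac{4E_L}{\sqrt\pi}s^{3/4}e^{-2\sqrt s},\qquad I\simeq\sqrt{\frac\pi2}\,s^{1/4},\qquad g\simeq\frac{\pi}{4\sqrt2}\frac{g_{ss}}{E_L}\frac{e^{2\sqrt s}}{\sqrt s}.\tag{17}$$

In the cell $[0,1]$ introduce $u=J\int_0^xf^{-2}dx'$, $d=\min(u,1-u)$ and $\eta=R(-k_Rx)\xi$. Write $\xi_j=\xi(j)$. The first term of Eq. (15) is $\int|\partial_u\eta|^2du\ge|\xi_1-R(k_R)\xi_0|^2$, with equality when $\eta$ is linear in $u$.

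A sequence of unit spinors $\xi_j$ thus defines a trial state by linear interpolation. This state has $|\nu-1|\le4d$, and $f^2d\le J/2$ because $f$ is monotonic. Its normalization factor is therefore $1+O(J)$, and the term containing $g_d$ is $O(IJ)\to0$. Up to $o(1+h+g)$, its energy (15) is the mean of

$$H_j=|\xi_{j+1}-B_*\xi_j|^2-h\,r_{j,1}+\frac g2(1-|\mathbf r_j|^2),\qquad B_*=\begin{pmatrix}c&b\\-b&c\end{pmatrix}.\tag{18}$$

We have brought $R(k_R)$ to the form $B_*$ by multiplying $\xi_j$ by $(-1)^j$ if $\cos k_R<0$, and by reversing the sign of its second component if necessary. We keep this convention below.

The operator $L$ has an exact discrete counterpart. Write $P=V_L+g_{dd}f^2-\mu_0+W$. The spectra of $L$ and $L-W$ both start at zero, so $\mu-\mu_0$ and $W$ are $O(s^{1/4})$. By Eq. (16),

$$J^{-1}\sup|W|\int d\;dm_1\to0 .$$

The Dirichlet Green function of $-\partial_u^2$ is $u_<(1-u_>)$. The Born series in $W$ therefore converges in the norms $\sup|\eta|/u$ and $\sup|\eta|/(1-u)$. The solution of $L\Psi=0$ in a cell, with given end values, is

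$$\eta=(1-u)[1+o(1)]\,\eta(0)+u\,[1+o(1)]\,\eta(1),\tag{19}$$

with real matrix coefficients and errors uniform in $u$. On such piecewise solutions the quadratic form of $L/J$ equals $\sum_j(\xi_j^\dagger Q\xi_j-2{\rm Re}\,\xi_{j+1}^\dagger B\xi_j)$. Here $Q=Q^T$ and $B$ are real, and $B\to B_*$. Its symbol satisfies

$$\mathcal L(\theta)=Q-e^{-i\theta}B-e^{i\theta}B^T\ge0\tag{20}$$

for all $\theta$, and is singular at the quasimomentum of $\Psi_0$.

Equation (19) applies to $\xi^0=\Psi_0/f$. This function is thus bounded and asymptotically constant within each well, and the normalization gives $|\xi^0(0)|\to1$. Let $\mathbf r^0$ be the spin vector of $\xi^0(0)/|\xi^0(0)|$. The kinetic lower bound and the trial states together yield

$$\frac{e_B-e_0}J=\varepsilon(\mathbf r^0)+o(1+h+g)=\min_{|\mathbf r|\le1}\varepsilon(\mathbf r)+o(1+h+g),\tag{21}$$

where

$$\varepsilon(\mathbf r)=2-2\sqrt{1-b^2|\mathbf r|^2}-hr_1+\frac g2(1-|\mathbf r|^2)$$

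is the energy (18) of a Bloch sequence, minimized over $\theta$.

If the traceless part of $W$ is removed, $Q$ is a multiple of the identity. Switching it back on, and using the Hellmann-Feynman formula with Eq. (19), we obtain

$$Q=\tfrac12{\rm tr}\,Q-(h\hat{\mathbf e}+g\,\mathbf r^0)\cdot\boldsymbol\tau+o(h+g),\qquad\hat{\mathbf e}=(1,0).\tag{22}$$

We now examine the chain (18). Along $\mathbf r=r\hat{\mathbf e}$ one has $d\varepsilon/dr=2b^2r(1-b^2r^2)^{-1/2}-h-gr$. Hence the minimizers have $|\mathbf r|<1$ when $h+g<h_c$, where

$$h_c=2b^2/c.$$

For $h+g\ge h_c$ the minimizer is $\hat{\mathbf e}$, or any unit vector if $h=0$. This is the variational boundary known for flux ladders [10].

For neighboring unit spinors $\xi=(p,q)$ and $\xi'=(p',q')$ define

$$v=(cp+bq,\,q),\quad v'=(cp'-bq',\,q'),\quad y={\rm Re}\,p^*q,\quad w=|q|^2,\quad\varrho^2=y^2+w^2 .$$

Notice that $\varrho^2=|\mathbf r-\hat{\mathbf e}|^2/4\le w$. On the line $h+g=h_c$, direct expansion gives

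$$H_j-\varepsilon(\hat{\mathbf e})=\ell_g(\xi_j,\xi_{j+1})+\text{telescoping terms},\tag{23}$$

$$\ell_g(\xi,\xi')=\frac1c|v'-v|^2-g\,(\varrho^2+\varrho'^2).\tag{24}$$

Call a finite sequence of unit spinors *closed* if its first and last members are multiples of $e_1$. The sum of $\ell_g$ is nonnegative on all closed sequences exactly when $g\le g_t$, where

$$g_t=\frac{b^2}c\,\kappa,\qquad\kappa=\inf_{\rm closed}\frac{\sum_{\rm bonds}|v'-v|^2}{2b^2\sum_{\rm sites}\varrho^2}.\tag{25}$$

The upper bounds in Eq. (9) come from real spinors $\xi_j=(\cos\alpha_j,-\sin\alpha_j)$. Their excess energy is

$$\sum_j\left[2c-2\cos(\alpha_{j+1}-\alpha_j-\varphi)+2h\sin^2\alpha_j\right].$$

For a long helix $\alpha_j=j\varphi$ it is negative if $h<2(1-c)$. For the sequence $0,\ \pi/2-\varphi,\ \pi/2+\varphi,\ \pi$ it equals $4c(1-2b+hc)$. Substituting $h=h_c-g$ gives the two bounds. In particular, $g_t<h_c$.

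For the lower bound we use the norms $\|v\|_\pm^2=|v|^2\pm2b\,{\rm Re}\,v_1^*v_2$. Set $N_\pm=(c^2+4b^2w\pm4bcy)^{1/2}$. One finds $\|v\|_-=\|v'\|_+=c$, $\|v\|_+=N_+$ and $\|v'\|_-=N'_-$. The triangle inequality gives

$$2|v'-v|^2=\|v'-v\|_+^2+\|v'-v\|_-^2\ge(N_+-c)^2+(N'_--c)^2 .$$

Thus $\kappa\ge b^2$ follows if $(N_+-c)^2+(N_--c)^2\ge4b^4\varrho^2$ at each site. This is trivial for $w=0$. For $w>0$ it is equivalent to

$$\tfrac12(N_++N_-)\le c(1+\lambda),\qquad c^2\lambda\equiv b^2(2w-b^2\varrho^2)\ge b^2(1+c^2)w .$$

The square of $(N_++N_-)/2$ is the larger root of $F(z)=z^2-(c^2+4b^2w)z+4b^2c^2y^2$, and $F(c^2)\le0$. It suffices to check that $F(c^2(1+\lambda)^2)\ge0$, that is,

$$(1+\lambda)^2(2b^4\varrho^2-c^2\lambda^2)\le4b^2y^2 .\tag{26}$$

We may assume that the left side is positive, which implies $w^2\le2c^2\varrho^2/(1+c^2)^2$. Since $(1+c^2)^{-2}\le1-2c^2/3$, it follows that $y^2\ge\varrho^2(1-2c^2/3)^3$. On the other hand $c^2\lambda\ge b^2\varrho^2$, so the left side of Eq. (26) is at most

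$$b^2\varrho^2(1+\lambda)^2(2b^2-\lambda)\le4b^2\varrho^2(1-2c^2/3)^3,$$

by the inequality of arithmetic and geometric means. This proves Eq. (9).

## 5 Tricritical point. Existence and position

We return to the full GP problem. Consider a sequence of parameters in the range (6) with $s\to\infty$ and $(h,g)\to(h_*,g_*)$, where infinite limits are allowed. We show that the following statements hold for all sufficiently late members of the sequence.

- **(a)** If $h_*+g_*<h_c$, the system is not unpolarized.
- **(b)** If $h_*+g_*>h_c$, it is not polarized.
- **(c)** If $h_*+g_*=h_c$ and $g_*>g_t$, it is mixed.
- **(d)** If $h_*+g_*=h_c$ and $g_*\le g_1$, it is not mixed. Here $g_1\in(0,g_t)$ depends only on $A$ and $k_R/k_L$.
- **(e)** If $h_*+g_*=h_c$, $g_*<g_t$ and $g_d\to\infty$, it is not mixed.

Statement (a) follows from Eq. (21), because a real Bloch wave has $|\mathbf r^0|=1$. For (c), take a closed sequence with $\sum\ell_{g_*}<0$ and repeat it periodically up to a phase. By Eqs. (21) and (23), the resulting trial state has energy below $e_B$.

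The other statements require more than convergence of the energy, since they exclude arbitrarily weak polarization and arbitrarily dilute defects.

To prove (b), we first note that $|h\hat{\mathbf e}+g\mathbf r^0|=(h+g)[1+o(1)]$. For finite limits this follows from the form of the minimizers of $\varepsilon$. For $h+g\to\infty$ it follows from $h(1-r_1^0)+g(1-|\mathbf r^0|^2)/2=o(h+g)$, a consequence of Eq. (21). Since $\mathcal L(0)\ge0$, the smaller eigenvalue of $Q$ is at least $2c-o(1)$. Equation (22) then gives

$${\rm tr}\,Q\ge4c+2(h+g)[1+o(1)].\tag{27}$$

Now suppose that $\Psi_0$ is polarized, with quasimomentum $\theta_0$. The determinant

$$\det\mathcal L(\theta)=4\det B\,\cos^2\theta-{\rm tr}[({\rm adj}\,Q)(B+B^T)]\cos\theta+\text{const}$$

is nonnegative and vanishes at $\theta_0$. If $|\cos\theta_0|<1$, its derivative with respect to $\cos\theta$ vanishes there. As $B+B^T\to2c$ and $Q\ge0$, this gives ${\rm tr}\,Q\le4/c+o(1)$. If $|\cos\theta_0|=1$, the real and imaginary parts of $\xi^0(0)$ are independent null vectors. Then $\mathcal L(\theta_0)=0$, and the same bound holds. With Eq. (27) we obtain $h_*+g_*\le2/c-2c=h_c$, which proves (b).

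For (d) and (e) we divide Eq. (11) by $J$. The contribution of one cell is

$$\mathcal E=T+\frac12\int\left[(g_d+g)\,\delta\nu^2-g|\delta\mathbf r|^2\right]dm_2,\qquad T=\frac1J\int|D\Psi-S\Psi|^2dx .\tag{28}$$

Let $\xi,\xi'$ be the end values, and let $K$ propagate $D\Psi=S\Psi$ across the cell. Split $\eta$ into the solution (19) and a remainder $\zeta$ vanishing at both ends. The two parts decouple in $T$, and $|\zeta|^2\le d\int|\partial_u\zeta|^2du$. Since $T$ is nonnegative and vanishes on solutions of $D\Psi=S\Psi$,

$$T=a^\dagger Ma+[1+o(1)]\int|\partial_u\zeta|^2du,\qquad a=\xi'-K\xi,\tag{29}$$

with $M\ge0$, $MK=B$ and $M+K^TMK=Q$.

In the present cases $\mathbf r^0\to\hat{\mathbf e}$. Equation (22), and the fact that the spectrum of $\mathcal L$ starts at zero, give $Q\to{\rm diag}(2c,2c+2h_c)$. The relation $M+B^TM^{-1}B=Q$ then bounds $M$, $K$ and their inverses.

In the limit $\det\mathcal L=4(1-\cos\theta)^2$, and $\mathcal L(0)$ has a one-dimensional kernel. The transfer matrix of the limiting recurrence is therefore a single $4\times4$ Jordan block. It has only one invariant plane, which must be the graph of any limit of $K$. Comparing with Eq. (24) we find

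$$K\to\begin{pmatrix}1&2t\\0&1\end{pmatrix},\qquad a^\dagger Ma\to\frac1c|v'-v|^2 .\tag{30}$$

By Eqs. (19) and (29), on the half-cell next to site $j$ we have

$$\xi(x)=\Phi(x)\xi_j+O(\sqrt{d\,T}).\tag{31}$$

Here $\Phi$ is real and bounded, tends to the identity in $m_2$-measure, and propagates $\xi^0$ without error.

To prove (d), we apply Eq. (13) to $\xi$ on a block of $l$ cells, with the measure $m_2$. In the limit (30), a matrix $X$ generates at site $j$ the densities

$$\nu_j={\rm tr}X+4tjX_{12}+4t^2j^2X_{22},\qquad\mathbf r_j=(\nu_j-2X_{22},\;2X_{12}+4tjX_{22}).$$

The components of $\mathbf r_j-\nu_j\hat{\mathbf e}$ are proportional to derivatives of the quadratic polynomial $\nu_j$. Hence Eq. (12) holds for large $s$ with $C_0=1+O(1/l)$. Fix $l$ so large that we can take $C_1=1+1/A\le1+g_d/g$. The sum of $\mathcal E$ over the block is then at least $(1-gC_2/2)T$. This proves (d) for any $g_1<\min(g_t,2/C_2)$.

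To prove (e), we bound $\mathcal E$ from below by a telescoping term, in the spirit of the method of effective potentials [20]. Let $X={\rm Re}(\xi\xi^\dagger-\xi^0\xi^{0\dagger})=(\delta\nu+\delta\mathbf r\cdot\boldsymbol\tau)/2$ at the left end of the cell, and let $X'$ be the same quantity at the right end. We shall construct a bounded function $\Theta$ such that, for large $s$ and every wave function,

$$\mathcal E\ge\Theta(X')-\Theta(X).\tag{32}$$

Summing over cells then gives $e=e_B$.

*Small deviations.* Fix $g'\in(g_*,g_t)$ and set $\Theta_0(X)=-(4t/c)X_{12}X_{22}$. We claim that there are $C_3,\epsilon>0$ such that, for $|X|,|X'|\le\epsilon$,

$$\begin{aligned}&a^\dagger Ma+C_3(\delta\nu^2+\delta\nu'^2)-\frac{g'}4(|\delta\mathbf r|^2+|\delta\mathbf r'|^2)-\Theta_0(X')+\Theta_0(X)\\&\qquad\ge\epsilon\,(|X|^2+|X'|^2+|a|^2),\end{aligned}\tag{33}$$

both for large $s$ and in the limit.

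We use $X'=KXK^T+{\rm Re}(K\xi a^\dagger+a\xi^\dagger K^T+aa^\dagger)$, and choose the overall phase so that $\xi$ is close to $e_1$. Put $y=X_{12}$, $w=X_{22}$ and ${\rm Re}\,a=(\alpha,\beta)$. To first order, in the limit (30),

$$\delta\nu'=\delta\nu+4ty+4t^2w+2\alpha,\qquad y'=y+2tw+\beta,\qquad w'=w .$$

On the subspace $\delta\nu=\delta\nu'=0$, the quadratic part of the left side of Eq. (33) is

$${\rm Im}\,a^TM\,{\rm Im}\,a+\frac1c\left[b^2(y+y')^2+(y'-y)^2+4t^2w^2\right]-g'(y^2+y'^2+2w^2).$$

The last two terms add up to at least $(h_c-g')(y^2+y'^2+2w^2)$, so the form is positive definite on this subspace. For large $C_3$ it is therefore positive definite in all of $(X,a)$. This property survives small changes of the coefficients, which proves Eq. (33) for $|a|$ below a fixed constant. For larger $|a|$ the first term dominates, once $\epsilon$ is decreased.

*Construction of $\Theta$.* For a unit spinor $\xi$, let $\Theta_1$ be the infimum of $\sum\ell_{g'}$ over finite sequences leading from a multiple of $e_1$ to $\xi$. Since $g'<g_t$, this function is finite and vanishes at $e_1$. It is continuous, and $\ell_{g'}(\xi,\xi')\ge\Theta_1(\xi')-\Theta_1(\xi)$. It is invariant under phase changes and complex conjugation, so it depends only on $X={\rm Re}\,\xi\xi^\dagger-e_1e_1^T$. We extend it to a bounded continuous function of all symmetric $X$, and define

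$$\Theta=\Theta_0+\Pi(\Theta_1-\Theta_0),\qquad\Pi(z)={\rm sign}(z)\max(|z|-\epsilon_1,0).$$

Then $|\Theta-\Theta_1|\le\epsilon_1$ everywhere, and $\Theta=\Theta_0$ near $X=0$. For small enough $\epsilon_1>0$, all unit spinors satisfy

$$\ell_{g_*}(\xi,\xi')>\Theta(X')-\Theta(X)\qquad\text{unless }X=X'=0 .\tag{34}$$

Indeed, $\Pi$ is nondecreasing with slope at most one, so an increment of $\Theta$ is a convex combination of the increments of $\Theta_0$ and $\Theta_1$. If $|X|,|X'|\le\epsilon$, both of these are at most $\ell_{g'}$, which is smaller than $\ell_{g_*}$. Otherwise $\ell_{g_*}-\ell_{g'}$ exceeds a fixed positive constant, and we choose $2\epsilon_1$ below it.

*Passage to the GP energy.* Suppose that Eq. (32) fails along a subsequence. Then $\mathcal E$ is bounded above. Since $|\delta\mathbf r|\le|\delta\nu|+2|\xi^0|^2$ and $g_d\to\infty$, it follows that $T$ is bounded and $\int\delta\nu^2dm_2\to0$. By Eq. (31), the end values converge to unit spinors along a further subsequence.

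Equation (31) also shows that, on each half-cell, $\delta\nu$ and $\delta\mathbf r$ differ from their end values by $o(1)(|X|+|X'|+\sqrt T)$ in $L^2(m_2)$. Therefore

$$\mathcal E\ge T+C_3(\delta\nu^2+\delta\nu'^2)-\frac g4(|\delta\mathbf r|^2+|\delta\mathbf r'|^2)-o(1)\left(T+|X|^2+|X'|^2\right).\tag{35}$$

In the limit we obtain $\ell_{g_*}\le\Theta(X')-\Theta(X)$, so $X,X'\to0$ by Eq. (34). But then $\Theta=\Theta_0$ at both ends for large $s$, and Eqs. (29), (33) and (35) imply Eq. (32). This contradiction proves (e).

We can now prove (II). Choose $g_2\in(g_t,h_c)$. Since (a)–(d) hold along every sequence, there are $s_0$ and $\Delta\in(0,h_c-g_2)$ such that, for $s\ge s_0$, the rectangle $g_1\le g\le g_2$, $|h+g-h_c|\le\Delta$ has the following properties:

- the side $g=g_1$ contains no mixed point;
- the side $g=g_2$ is entirely mixed;
- the side $h+g=h_c+\Delta$ contains no polarized point;
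- the side $h+g=h_c-\Delta$ contains no unpolarized point.

At fixed couplings, $g$ is a continuous function of $s$ that diverges as $s\to\infty$. If $g_{ss}$ is small, it stays below $g_1$ for $s\le s_0$. There is then an interval of $s$ beyond $s_0$ on which $g$ goes from $g_1$ to $g_2$ without leaving $[g_1,g_2]$. Together with $|h+g-h_c|\le\Delta$, this interval defines a curvilinear rectangle in the $\Omega_R$-$s$ plane with the four properties above.

Its two corners at $g=g_1$ are respectively polarized and unpolarized, and a corner at $g=g_2$ is mixed. These three points cut the boundary into three arcs, each containing only the two phases found at its ends. The Knaster-Kuratowski-Mazurkiewicz lemma [21] states that three closed sets covering a triangle have a common point, if each contains one vertex and each side is covered by the sets of its two vertices. Applied to the closures of the three phases, it yields a tricritical point.

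Finally, $\mathcal L(\pi)=\mathcal L(0)+2(B+B^T)$ is positive definite, so the unpolarized states have $\theta=0$ in the convention of Eq. (18). Undoing the factor $(-1)^j$ gives the quasimomentum stated in (II).

To prove (III), consider a sequence of tricritical points with $g_{ss}/g_{dd}\to0$, enlarging $A$ slightly to include their neighborhoods. Suppose first that $s$ stays bounded along a subsequence. By Eq. (15), a Bloch wave with $\theta\in\{0,\pi\}$ has energy at least

$$e_0+\varphi^2\,\frac{\min f^2}{\max f^2}-\frac{\Omega_R}2 ,$$

whereas a fully polarized Bloch wave achieves $e_0+g_{ss}I/2$. The unpolarized phase thus requires $\Omega_R$ to stay away from zero. There the mixed phase is absent by Sec. 3, which is a contradiction.

Hence $s\to\infty$, and any limit $(h_*,g_*)$ of the tricritical points is also a limit of points of each phase. Statements (a) and (b) give $h_*+g_*=h_c$, and (c) gives $g_*\le g_t$. By (d) we have $g_*>0$, so $g_d=g\,g_{dd}/g_{ss}\to\infty$, and (e) gives $g_*\ge g_t$. We conclude that

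$$g\to\kappa\,\frac{\sin^2\varphi}{\cos\varphi},\qquad h\to(2-\kappa)\,\frac{\sin^2\varphi}{\cos\varphi}.\tag{36}$$

Equations (7) and (8) follow from Eq. (17) and $\Omega_R=2g_{ss}Ih/g$.

## 6 Conclusion

The tricritical point observed numerically in Ref. [9] is a general property of the unrestricted GP ground state with weak antiferromagnetic interaction. It occurs for every lattice with noninteger $2k_R/k_L$, both at fixed density for small $g_{ss}/g_{dd}$ and at any fixed positive ratio for low density. It is absent for $g_{ss}\le0$.

For $k_L/k_R=0.75$ the point involves the edge-quasimomentum phase, and Eq. (9) gives $0.75\le\kappa\le1.024$. For $k_L/k_R=2.5$, the other case considered in Ref. [9], we obtain a tricritical point that was not reported there. It involves the zero-quasimomentum phase and has $0.904\le\kappa\le1.003$.

Our proof does not give a numerical value for the threshold in (II). It shows that all tricritical points in the range (6) share the asymptotic position (7)–(8), but not that there is only one. It also leaves open the structure of the mixed state and the order of the transitions into it.

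On the experimental side, the lattice strength needed grows only as $s_t\sim\frac14\ln^2(E_L/\bar ng_{ss})$. For $k_L/k_R=0.75$ and $\bar ng_{ss}=10^{-3}E_R$, with $E_R=k_R^2/2m$, a scale typical of ${}^{87}$Rb, Eqs. (17) and (36) put $s_t$ between about 18 and 20, and $\Omega_t$ somewhat below $10^{-2}E_R$. These figures are only indicative, because the corrections to Eq. (17) decay slowly. They suggest that the main demands on an experiment are control of the detuning on the small scale $\Omega_t$, and a filling of the wells large enough for mean-field theory to apply.

## References

1. Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, *Nature* **471**, 83 (2011).
2. T.-L. Ho and S. Zhang, *Phys. Rev. Lett.* **107**, 150403 (2011).
3. Y. Li, L. P. Pitaevskii, and S. Stringari, *Phys. Rev. Lett.* **108**, 225301 (2012).
4. G. I. Martone, arXiv:2608.08121.
5. G. I. Martone and S. Stringari, arXiv:2608.10722.
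6. C. Hamner, Y. Zhang, M. A. Khamehchi, M. J. Davis, and P. Engels, *Phys. Rev. Lett.* **114**, 070401 (2015).
7. Z. Chen and Z. Liang, *Phys. Rev. A* **93**, 013601 (2016).
8. G. I. Martone, T. Ozawa, C. Qu, and S. Stringari, *Phys. Rev. A* **94**, 043629 (2016).
9. G. I. Martone, *J. Low Temp. Phys.* **189**, 262 (2017), arXiv:1909.13317.
10. R. Wei and E. J. Mueller, *Phys. Rev. A* **89**, 063617 (2014).
11. S. Uchino and A. Tokuno, *Phys. Rev. A* **92**, 013625 (2015).
12. S. Greschner, M. Piraud, F. Heidrich-Meisner, I. P. McCulloch, U. Schollwöck, and T. Vekua, *Phys. Rev. A* **94**, 063628 (2016).
13. D. Yamamoto, I. B. Spielman, and C. A. R. Sá de Melo, *Phys. Rev. A* **96**, 061603(R) (2017).
14. E. H. Lieb, R. Seiringer, and J. Yngvason, *Phys. Rev. A* **61**, 043602 (2000).
15. A. Uhlmann, *Rep. Math. Phys.* **24**, 229 (1986).
16. W. A. Coppel, *Disconjugacy*, Lecture Notes in Mathematics 220 (Springer, Berlin, 1971).
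17. A. J. Leggett, *Phys. Rev. Lett.* **25**, 1543 (1970).
18. L. Lassoued and P. Mironescu, *J. Anal. Math.* **77**, 1 (1999).
19. I. Bloch, J. Dalibard, and W. Zwerger, *Rev. Mod. Phys.* **80**, 885 (2008).
20. W. Chou and R. B. Griffiths, *Phys. Rev. B* **34**, 6219 (1986).
21. B. Knaster, C. Kuratowski, and S. Mazurkiewicz, *Fund. Math.* **14**, 132 (1929).
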